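\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,epigraph,hyperref}

\newcommand{\cate}[1]{\mathbf{#1}}
\newcommand{\C}{\cate{C}}
\newcommand{\D}{\cate{D}}
\newcommand{\G}{\cate{G}}
\newcommand{\HH}{\cate{H}}
\newcommand{\W}{\cate{W}}
\newcommand{\U}{\cate{U}}
\newcommand{\V}{\cate{V}}
\newcommand{\T}{\cate{T}}
\newcommand{\LL}{\cate{L}}
\newcommand{\J}{\cate{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\refbf}[1]{\textbf{\ref{#1}}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
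\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{exercise}[theorem]{Exercise}

\begin{document}
\title{$t$-structures on projective space are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the hearts of the $t$-structures on a single projective space include the module categories of all countable rings. More precisely, there is an integer $N$ such that every Grothendieck category with countably many generators, and countably many morphisms between them, is the heart of a $t$-structure on the unbounded derived category of $\PP^N_\Z$. Over the complex numbers there is an arithmetic obstruction: the category of quasicoherent sheaves on a smooth projective variety $X$ is a heart on $\PP^N_\CC$ if and only if $X$ is defined over $\Qbar$.
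\end{abstract}

\maketitle

\section{Introduction.}
A $t$-structure extracts an abelian category, its heart, from a stable $\infty$-category $\C$ \cite{BBD}. Fiorenza and Loregi\`an \cite{FL} identified the $t$-structures on $\C$ with the normal torsion theories on $\C$, and so explained what a $t$-structure is in terms of factorization systems. The present paper is about what these structures can produce:
\begin{quote}
Once $\C$ is fixed, which abelian categories occur as hearts in $\C$?
\end{quote}
One might expect a small and well understood $\C$ to have only small and well understood hearts. Few derived categories are better understood than that of projective space, which is the derived category of a finite quiver with relations \cite{Bei}. We prove that the expectation fails for it completely. There is an integer $N_0$ such that, for all $N\ge N_0$,
\begin{quote}
for every countable ring $R$ and every commutative ring $k$, the category of $R\otimes_\Z k$-modules, and each of its Gabriel quotients, is the heart of a $t$-structure on $\D(\PP^N_k)$.
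\end{quote}
This is Theorem \refbf{thm:main}. The dimension does not depend on $R$, and $R$ need not be finitely generated, recursively presented, or of finite global dimension. So one and the same category $\D(\PP^N_\Z)$ has among its hearts the representations of every countable group and the quasicoherent sheaves on every scheme of finite type over $\Z$. It also reproduces the heart of every compactly generated $t$-structure on every compactly generated category with countably many compact objects and morphisms between them (Corollary \refbf{cor:all}).

The hypothesis that the category be defined over $\Z$ cannot be dropped. The obstruction gives a criterion in the spirit of Belyi's theorem \cite{Bel}: for $N\ge N_0$,
\begin{quote}
a smooth complex projective variety $X$ is defined over $\Qbar$ if and only if $\QCoh(X)$ is $\CC$-linearly equivalent to the heart of a $t$-structure on $\D(\PP^N_\CC)$.
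\end{quote}
This is Theorem \refbf{thm:belyi}.

The difficulty in Theorem \refbf{thm:main} lies in $\Ext^1$. Wildness, in the usual sense of representation theory, provides fully faithful exact embeddings of module categories. A heart, however, is closed under extensions, so the embedding must create no new first-order deformations. On projective space even the automorphism group produces such deformations, which rules out constructions that store the data in a subvariety or in a configuration of points. We use only functors that are natural with respect to this group. The key step (Proposition \refbf{prop:double}) embeds the category of \emph{arrows} of $\D(\PP^N)$ back into $\D(\PP^N)$, on a prescribed finite family of objects, without changing $\Ext^i$ for $i\le 1$. Iterating it, we reach representations of a cube, and one fixed cube turns out to encode all countable rings.

\paragraph{\bf Organization of the paper.} Section \textbf{2} shows that suitable subquotients of a heart are hearts in the same ambient category. Section \textbf{3} is elementary algebra, and constructs the universal cube. Section \textbf{4} places the cube in projective space and proves the two theorems. The last section collects some complements as exercises; no proof depends on them.

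\paragraph{\bf Earlier work.} For a commutative noetherian ring, the compactly generated $t$-structures are classified in \cite{AJS}. Parra and Saor\'in \cite{PS} determined which of their hearts are module categories, and found that only commutative rings are needed; they note the contrast with the projective case. Saor\'in and \v{S}\v{t}ov\'i\v{c}ek \cite{SS} proved that the heart of any compactly generated $t$-structure is a locally finitely presented Grothendieck category. The bounded $t$-structures on $\PP^1$ are classified in \cite{GKR}. In the other direction, Stanley \cite{Sta} showed that $\D(\Z)$ has a proper class of $t$-structures; this counts $t$-structures, and does not realize prescribed hearts.

The closest realization result we know is due to Neeman, Ranicki and Schofield \cite{NRS}: every finitely presented algebra is Morita equivalent to a universal localization of a finite-dimensional algebra. There the ambient algebra is built from the presentation, and changes with it. Proposition \refbf{prop:cube} is a variant of their construction. Proposition \refbf{prop:ring} is an analogue of Higman's embedding theorem \cite{Hig}, and uses Jacobson's algebra of a one-sided inverse \cite{Jac}. The fact that a finite stretch of the graded module of a sheaf remembers its low $\Ext$ groups comes from moduli theory \cite{CK,ACK,BCHR}, and rests on the linear resolutions of \cite{EG}. What we add to it is the gluing of two stretches and the iteration. The overall phenomenon is of the kind Vakil calls Murphy's law \cite{Vak}, although here categories are realized exactly rather than up to smooth factors. Finally, the proof of Theorem \refbf{thm:belyi} combines infinitesimal deformation of $t$-structures, studied in general in \cite{GLV}, with descent by derivations as in \cite{Bui}.

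\paragraph{\bf Notation and conventions.} Categories are written in boldface, and \cite{HTT,HA} are our references for $\infty$-categories. A $t$-structure is a pair $(\C_{\ge0},\C_{<0})$, indexed homologically, with truncations $\tau_{\ge i},\tau_{<i}$ and homotopy objects $\pi_i$ in the heart $\C^\heartsuit$. By \cite{FL} one may read ``normal torsion theory'' for ``$t$-structure'' throughout. The letter $k$ denotes a commutative ring, and ``countable'' includes ``finite''. We write $\D(Y)$ for the unbounded derived $\infty$-category of quasicoherent sheaves on $Y$, and $\Rep_k(\J)=\Fun(\J,\Mod k)$ for a small category $\J$. The poset $\{0<1\}$ is $[1]$, and $[1]^n$ is the \emph{$n$-cube}.

\section{Hearts and their subquotients.}
\epigraph{Omnia mutantur, nihil interit.}{Ovid, \emph{Metamorphoses} XV}

\begin{definition}\label{def:wide}
Let $\HH$ be a Grothendieck category. A full subcategory $\W\subseteq\HH$ is \emph{wide} if it is closed under kernels, cokernels, extensions and coproducts, and has a generator. It is then a Grothendieck category, and its inclusion is exact and preserves colimits.

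A \emph{quotient functor} between Grothendieck categories is an exact functor with a fully faithful right adjoint. Equivalently, it is the Gabriel quotient by a localizing subcategory. We call $\G$ a \emph{subquotient} of $\HH$, and write $\G\preccurlyeq\HH$, if there are a wide subcategory $\W\subseteq\HH$ and a quotient functor $\W\to\G$. For $k$-linear categories we require the functor to be $k$-linear.
\end{definition}

\begin{lemma}\label{lem:trans}
The relation $\preccurlyeq$ is transitive.
\end{lemma}
\begin{proof}
Let $\W\subseteq\HH$ and $\W'\subseteq\G$ be wide, and let $Q\colon\W\to\G$ and $Q'\colon\W'\to\G'$ be quotient functors. The subcategory $Q^{-1}(\W')$ of $\HH$ is closed under kernels, cokernels, extensions and coproducts. It is accessible, as a pullback of accessible categories along accessible functors \cite[Prop.~\textbf{5.4.6.6}]{HTT}, and hence it is wide. The right adjoint of $Q$ sends $\W'$ into $Q^{-1}(\W')$. So $Q$ restricts to a quotient functor $Q^{-1}(\W')\to\W'$, which we compose with $Q'$.
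\end{proof}

\begin{remark}\label{rem:standard}
We use two standard facts about a presentable stable $\infty$-category $\C$.
\begin{itemize}
\item[(i)] A presentable full subcategory closed under colimits and extensions is the class $\C_{\ge0}$ of a $t$-structure. Such $t$-structures are called \emph{accessible}, and every set of objects generates one \cite[Prop.~\textbf{1.4.4.11}]{HA}.
\item[(ii)] If a $t$-structure is accessible and $\C_{<0}$ is closed under filtered colimits, then its heart is a Grothendieck category and the functors $\pi_i$ preserve filtered colimits \cite[\S\textbf{1.3.5}]{HA}. This applies to every $t$-structure generated by compact objects.
\end{itemize}
\end{remark}

\begin{proposition}\label{prop:heart}
Let $\HH$ be the heart of a $t$-structure on $\C$ as in Remark \refbf{rem:standard}(ii). Then every subquotient of $\HH$ is equivalent to the heart of an accessible $t$-structure on $\C$. In the $k$-linear case the equivalence is $k$-linear.
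\end{proposition}
\begin{proof}
Let $\W\subseteq\HH$ be wide, and let $Q\colon\W\to\G$ be a quotient functor with kernel $\T$. Put
\[
\LL=\{X\in\C\mid \pi_iX\in\W\text{ for all }i\},\qquad
\U=\{X\in\LL\mid \pi_iX\in\T\text{ for all }i<0\}.
\]
The long exact sequence shows that $\LL$ is a stable subcategory, and that $\U$ is closed under cofibers and extensions. Moreover $\U$ is closed under coproducts, and it is accessible because the $\pi_i$ are accessible functors. So there is an accessible $t$-structure $(\U,\V)$ on $\C$. Let $\HH'$ be its heart and $\pi'_0$ its homotopy functor. Since $\U\subseteq\LL$, the new truncations preserve $\LL$.

Consider the homological functor $\Pi=Q\pi_0\colon\LL\to\G$. It vanishes on $\U[1]$. If $Y\in\V\cap\LL$, then the old truncation $\tau_{\ge0}Y$ lies in $\U$. The map $\tau_{\ge0}Y\to Y$ is therefore zero, which gives
\begin{equation}\label{eq:old}
\tau_{\ge0}Y=0\qquad\text{for all }Y\in\V\cap\LL .
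\end{equation}
So $\Pi$ also vanishes on $\V\cap\LL$. It follows that $\Pi\cong\Pi\pi'_0$ on $\LL$, and that $\Pi$ is exact on $\HH'$. If $X\in\HH'$ and $\Pi X=0$, then $X\in\U[1]$, and so $X=0$. Thus $\Pi\colon\HH'\to\G$ is exact and faithful.

Let $F\colon\W\to\HH'$ be the restriction of $\pi'_0$. Then $\Pi F\cong Q$. As $\Pi$ reflects exactness, $F$ is exact and kills $\T$. It therefore induces $\overline F\colon\G\to\HH'$ with $\Pi\overline F\cong\id$, and $\overline F$ is fully faithful because $\Pi$ is faithful.

Finally let $X\in\HH'$. By \eqref{eq:old} we have $\tau_{\ge1}X=0$, so there is a map $\pi_0X=\tau_{\ge0}X\to X$. The induced map $F(\pi_0X)\to X$ in $\HH'$ is inverted by $\Pi$, and hence is invertible. So $\overline F$ is essentially surjective.
\end{proof}

\section{A universal cube.}
\epigraph{I could be bounded in a nutshell, and count myself a king of infinite space.}{W. Shakespeare, \emph{Hamlet}}

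In this section we find one cube whose representations have the modules over every countable ring as a subquotient.

\begin{remark}\label{rem:idem}
Imposing an equation on modules does not usually define a subcategory closed under extensions. It does when the equation says that an \emph{idempotent} operator vanishes. Indeed, an operator that vanishes on a submodule and on the quotient has square zero. We shall therefore attach to every possible relation an idempotent that switches it on or off.
\end{remark}

\subsection{\textsc{One ring for all countable rings.}}
\begin{definition}\label{def:A}
Let $A$ be the ring with generators
\[
s_\alpha,\ t_\alpha\quad(1\le\alpha\le4),\qquad
d_{\alpha\beta}\quad(1\le\alpha<\beta\le4),\qquad x_1,\ x_2,\ x_3,\ p,\ q
\]
and the following relations, in which $e_\alpha=1-s_\alpha t_\alpha$.
\begin{enumerate}
\item $t_\alpha s_\alpha=1$, and $s_\alpha,t_\alpha$ commute with $s_\beta,t_\beta$ for $\alpha\ne\beta$.
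\item $d_{\alpha\beta}$ commutes with $s_\alpha s_\beta$, and
\[
d_{\alpha\beta}e_\alpha e_\beta=e_\alpha e_\beta,\qquad
d_{\alpha\beta}s_\alpha e_\beta=0=d_{\alpha\beta}s_\beta e_\alpha .
\]
\item $x_\alpha$ commutes with $d_{\alpha4}$, and with $s_\beta,t_\beta$ for $\beta\neq\alpha$, and
\[
x_1d_{12}=x_2d_{12},\qquad x_1d_{13}=x_3d_{13},\qquad x_1e_1=e_1 .
\]
\item $p$ and $q$ are idempotents that commute with $s_4,t_4,d_{14},d_{24},d_{34}$, and
\[
p\,(x_1x_2-x_3)=0,\qquad q\,(x_1+x_2-x_3)=0 .
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:ring}
For every countable ring $R$ and every $k$, the category $\Mod(R\otimes_\Z k)$ is $k$-linearly equivalent to a localizing subcategory of $\Mod(A\otimes_\Z k)$.
\end{proposition}
\begin{proof}
Let $\cate N$ be the localizing subcategory of modules $M$ on which each $t_\alpha$ is locally nilpotent. We first describe $\cate N$. By (1) we have $M=\ker t_\alpha\oplus s_\alpha M$, with $s_\alpha$ injective. Iterating, and using local nilpotence, we get
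\[
M=\bigoplus_{\nu\in\N^4}s^\nu V,\qquad V=\bigcap_\alpha\ker t_\alpha,\qquad s^\nu=s_1^{\nu_1}s_2^{\nu_2}s_3^{\nu_3}s_4^{\nu_4}.
\]
Here $e_\alpha$ is the projection onto the summands with $\nu_\alpha=0$.

By (2), $d_{\alpha\beta}$ is the identity on $s^\nu V$ if $\nu_\alpha=\nu_\beta=0$, and is zero on $s^\nu V$ if exactly one of $\nu_\alpha,\nu_\beta$ is zero. Since it commutes with $s_\alpha s_\beta$, it is the projection onto the summands with $\nu_\alpha=\nu_\beta$.

Let $\alpha\le3$, and let $\varphi$ be an operator commuting with $s_4$, $t_4$ and $d_{\alpha4}$. It preserves the index $\nu_4$, and is determined by its restriction to $\nu_4=0$. It also preserves $\nu_\alpha$. To see this, let $m$ have $\nu_\alpha=i$ and $\nu_4=0$. Then $s_4^im$ is fixed by $d_{\alpha4}$, hence so is $s_4^i\varphi(m)$, and therefore $\varphi(m)$ has $\nu_\alpha=i$.

Apply this to $x_\alpha$, $p$ and $q$. Relations (3) and (4) give $k$-linear endomorphisms $\xi_i$, $p_{ijl}$, $q_{ijl}$ of $V$, indexed by $i,j,l\in\N$, such that
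\[
x_\alpha s^\nu v=s^\nu\xi_{\nu_\alpha}v,\qquad
p\,s^\nu v=s^\nu p_{\nu_1\nu_2\nu_3}v,\qquad
q\,s^\nu v=s^\nu q_{\nu_1\nu_2\nu_3}v .
\]
The same sequence $(\xi_i)$ serves for $x_1,x_2,x_3$ because of the relations involving $d_{12}$ and $d_{13}$. The remaining relations say that $p_{ijl}$ and $q_{ijl}$ are idempotent, and that
\begin{equation}\label{eq:switch}
\xi_0=1,\qquad p_{ijl}(\xi_i\xi_j-\xi_l)=0,\qquad q_{ijl}(\xi_i+\xi_j-\xi_l)=0 .
\end{equation}
Conversely, any such data on a $k$-module $V$ define an object of $\cate N$ by the same formulas. So $M\mapsto V$ is an equivalence between $\cate N$ and the category of these data.

Now list the elements of $R$ as $r_0=1,r_1,r_2,\dots$, with repetitions if $R$ is finite. Let $\cate N_R\subseteq\cate N$ be defined by the conditions
\[
p_{ijl}=\begin{cases}1&\text{if }r_ir_j=r_l,\\0&\text{otherwise,}\end{cases}
\qquad
q_{ijl}=\begin{cases}1&\text{if }r_i+r_j=r_l,\\0&\text{otherwise.}\end{cases}
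\]
Each condition asks that an idempotent vanish, so $\cate N_R$ is localizing by Remark \refbf{rem:idem}. In $\cate N_R$, an equality $r_i=r_l$ gives $r_ir_0=r_l$, and hence $\xi_i=\xi_l$. The equations \eqref{eq:switch} now say exactly that $r_i\mapsto\xi_i$ is a ring homomorphism $R\to\End_k(V)$.
\end{proof}

\subsection{\textsc{From rings to cubes.}}
\begin{proposition}\label{prop:cube}
For every finitely presented ring $B$ there is an integer $n\ge1$ such that $\Mod(B\otimes_\Z k)\preccurlyeq\Rep_k([1]^n)$ for all $k$.
\end{proposition}
\begin{proof}
Start from a finite presentation of $B$, and add to the generators $0$, $\pm1$, and all partial sums and products occurring in the relations. This gives a finite set $X\subseteq B$ such that $B$ is presented by $X$, the relations naming $0$ and $1$, and the relations
\begin{equation}\label{eq:rel}
xy+x'y'=z\qquad(x,y,x',y',z\in X)
\end{equation}
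that hold in $B$. Let $\Sigma\subseteq M_2(B)$ be the finite set of matrices with entries in $X$. It contains the identity matrix $I$ and the matrix units $E_{ij}$. Let $\J$ be the finite category with objects $0,1,2$ whose non-identity arrows are
\[
\J(0,1)=\J(1,2)=\Sigma,\qquad \J(0,2)=\{gh\mid g,h\in\Sigma\},
\]
with composition given by matrix multiplication.

\emph{From $B$ to $\J$.} The representations of $\J$ that invert the arrows $I\colon0\to1$ and $I\colon1\to2$ form a wide subcategory. Use these two arrows to identify the three modules. Since $gI=Ig$, the two arrows labelled $g$ then act by the same operator $\rho(g)$. So such a representation is a $k$-module $M$ with a map $\rho\colon\Sigma\to\End_k(M)$ for which $\rho(I)=1$ and $\rho(g)\rho(h)$ depends only on $gh$.

Impose the vanishing of the idempotent $\rho(0)$. The operator $1-\rho(E_{11})-\rho(E_{22})$ is then idempotent, and we impose its vanishing too. By Remark \refbf{rem:idem} the resulting subcategory is still wide. In it the $\rho(E_{ij})$ are a full system of matrix units, so $M=V\oplus V$. Let $\varphi(x)\in\End_k(V)$ be the upper left entry of $\rho(xE_{11})$. The identities $(E_{1i}\,g)E_{j1}=g_{ij}E_{11}$ show that $\rho(g)$ is the matrix $(\varphi(g_{ij}))$. Multiplying a row by a column shows that $\varphi$ respects \eqref{eq:rel}, and also $\varphi(0)=0$ and $\varphi(1)=1$. Thus $V$ is a $B\otimes k$-module, and every such module arises in this way. Hence $\Mod(B\otimes k)$ is equivalent to a wide subcategory of $\Rep_k(\J)$.

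\emph{From $\J$ to a poset.} Let $P$ be the barycentric subdivision of $\J$. Its elements are the chains of $0$, $1$ or $2$ composable non-identity arrows, and $\sigma\le\tau$ means that $\sigma$ is a face of $\tau$. Sending a chain to its last object defines a functor $\lambda\colon P\to\J$. Consider the wide subcategory of those $F\in\Rep_k(P)$ that invert $\sigma\le\tau$ whenever $\lambda\sigma=\lambda\tau$. For such an $F$, and a non-identity arrow $f\colon i\to j$, put
\[
G(i)=F(i),\qquad G(f)=F(j\le f)^{-1}F(i\le f).
\]
If $\tau$ is the chain $0\xrightarrow{f}1\xrightarrow{g}2$, then both $G(g)G(f)$ and $G(gf)$ equal $F(2\le\tau)^{-1}F(0\le\tau)$. So $G$ is a functor, and the maps $F(\lambda\sigma\le\sigma)$ form an isomorphism $\lambda^*G\cong F$. It follows that $\lambda^*$ identifies $\Rep_k(\J)$ with this wide subcategory.

\emph{From the poset to a cube.} Sending each element to its down-set embeds $P$ as a full subposet of $[1]^n$, where $n=|P|$. Restriction $\Rep_k([1]^n)\to\Rep_k(P)$ is exact, and its right adjoint, right Kan extension, is fully faithful. We conclude by Lemma \refbf{lem:trans}.
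\end{proof}

\begin{notat}\label{not:n0}
Let $n_0$ be the integer that Proposition \refbf{prop:cube} gives for the ring $A$ of Definition \refbf{def:A}, and put $N_0=5\cdot3^{n_0-1}$.
\end{notat}

\begin{remark}\label{rem:several}
Rings with several objects give nothing new. Let $\cate A$ be a preadditive category with countably many morphisms, and let $R$ be the countable ring obtained by adjoining a unit to $\bigoplus_{a,b}\cate A(a,b)$. Then $M\mapsto(\id_aM)_a$ is a quotient functor from $\Mod(R\otimes k)$ to the category of additive functors $\cate A\to\Mod k$.
\end{remark}

\section{Projective space is universal.}
\epigraph{[\dots] el lugar donde est\'an, sin confundirse, todos los lugares del orbe, vistos desde todos los \'angulos.}{J. L. Borges, \emph{El Aleph}}

It remains to find the representations of a cube as a wide subcategory of some heart on projective space. Until \S\refbf{sub:main} we work over $\Z$, and write $\PP=\PP^N_\Z$.

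\subsection{\textsc{Truncated modules of sections.}}
Let $S$ be the homogeneous coordinate ring of $\PP$, and let $\D^{\mathrm{gr}}(S)$ be the derived $\infty$-category of graded $S$-modules. Sheafification $\D^{\mathrm{gr}}(S)\to\D(\PP)$ has a fully faithful, colimit-preserving right adjoint
\[
\Gamma_*F=\bigoplus_{d\in\Z}\mathrm{R}\Gamma(\PP,F(d)).
\]
For an interval $J\subseteq\Z$, let $\Gamma_JF$ be the subquotient of $\Gamma_*F$ formed by the internal degrees in $J$. We write $\Z\langle d\rangle$ for the $S$-module $\Z$ placed in internal degree $d$. We need three standard facts.
\begin{itemize}
\item[(a)] If $M$ lives in internal degrees $\ge a$ and $M'$ lives in internal degrees $<a$, then $\RHom(M,M')=0$. Indeed, $M$ is built from free modules with generators in degrees $\ge a$.
\item[(b)] The functor $\Gamma_{\ge a}$ is fully faithful. Indeed, $\Gamma_{\ge a}F$ sheafifies to $F$, so adjunction and (a) give
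\[
\RHom(F,F')\simeq\RHom(\Gamma_{\ge a}F,\Gamma_*F')\simeq\RHom(\Gamma_{\ge a}F,\Gamma_{\ge a}F').
\]
\item[(c)] The functor $\Gamma_{[a,a+N]}$ is an equivalence from $\D(\PP)$ to the full subcategory of $\D^{\mathrm{gr}}(S)$ of complexes living in internal degrees $[a,a+N]$. It sends $\Omega^j(j-a-N)[j]$ to $\Z\langle a+N-j\rangle$ for $0\le j\le N$. This is Beilinson's theorem \cite{Bei} together with Bott's formula, both of which hold over $\Z$.
\end{itemize}

\begin{definition}
A family of objects of $\D(\PP)$ has \emph{width} $\le w$ if there is an integer $u$ such that each member is a finite iterated extension of objects $E[-i]$, with $E$ a vector bundle and $u\le i\le u+w$.

We write $\K^{\ge m}\subseteq\D(\Z)$ for the class of finite iterated extensions of the complexes $\Z[-i]$ with $i\ge m$, including $0$.
\end{definition}

\begin{lemma}\label{lem:gap}
Fix a finite family of width $\le w$. For all sufficiently large $a$ the following holds: if $F,F'$ belong to the family, $r\ge0$, and $J\subseteq[a+r,\infty)$ is an interval, then
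\[
\RHom(\Gamma_{\ge a}F,\Gamma_JF')\in\K^{\ge r-w}.
\]
\end{lemma}
\begin{proof}
It is enough to treat a finite family of vector bundles, with $w=0$. By Serre vanishing, for $d\gg0$ each $\mathrm R\Gamma(F(d))$ is a finitely generated free abelian group in cohomological degree $0$. The module $M=\bigoplus_{d\ge0}H^0(F(d))$ is finitely generated, so $\mathrm{Tor}^S_*(M,\Z)$ vanishes in all large internal degrees. Take $a$ beyond these bounds for every member of the family. Then $\Gamma_{\ge a}F=M_{\ge a}$.

In internal degree $d\ge a$, the Koszul complex of $M$ is exact. Its term in homological degree $j$ is $\bigwedge^jS_1\otimes M_{d-j}$. The Koszul complex of $M_{\ge a}$ in internal degree $d$ is the brutal truncation to $j\le d-a$. So it has a single homology group $K_d$, in homological degree $d-a$. This group is a subgroup of $\bigwedge^{d-a}S_1\otimes M_a$. It is therefore finitely generated and free, and it vanishes for $d>a+N+1$. Consequently
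\[
\RHom(M_{\ge a},\Z\langle d\rangle)\simeq\RHom_\Z\big((M_{\ge a}\otimes^{\mathrm L}_S\Z)_d,\Z\big)\simeq K_d^\vee[-(d-a)].
\]
Now filter $\Gamma_JF'$ by internal degree; it is the limit of its finite truncations. We find that $\RHom(M_{\ge a},\Gamma_JF')$ is an iterated extension of the complexes
\[
\Hom\big(K_d,H^0(F'(d))\big)[-(d-a)],\qquad d\in J .
\]
Only finitely many of them are nonzero, and $d-a\ge r$ for each.
\end{proof}

\subsection{\textsc{Doubling.}}
\begin{definition}\label{def:tight}
The \emph{defect} of a $\Z$-linear exact functor $\Phi$ at a pair of objects $(X,Y)$ is the cofiber of
\[
\RHom(X,Y)\longrightarrow\RHom(\Phi X,\Phi Y).
\]
Let $P$ be a finite poset. For $p\in P$, let $\delta_p$ be the representation with value $\Z$ at $p$ and $0$ elsewhere. A $\Z$-linear colimit-preserving functor
\[
\Phi\colon\Fun(P,\D(\Z))\longrightarrow\D(\PP)
\]
is \emph{tight of width} $\le w$ if the family $(\Phi\delta_p)_{p\in P}$ has width $\le w$, and the defect of $\Phi$ at each pair $(\delta_p,\delta_q)$ lies in $\K^{\ge2}$.
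\end{definition}

The defect is exact in each variable. The defect of a composite is an extension of the defects of its factors.

The next result is the main step. It turns an arrow $F\to F'$ into a single graded module, which consists of the sections of $F$ for a stretch of degrees and of the sections of $F'$ for the next stretch.

\begin{proposition}\label{prop:double}
Suppose that $P$ admits a tight functor of width $\le w$, and that $N\ge2w+5$. Then $P\times[1]$ admits a tight functor of width $\le3w+5$.
\end{proposition}
\begin{proof}
Let $\Phi$ be the given functor. Choose $a$ such that Lemma \refbf{lem:gap} holds for the family $(\Phi\delta_p)$ at $a$ and at every larger integer. Put
\[
r=w+3,\qquad b=a+r,\qquad c=a+2r .
\]
Define $\Theta\colon\Fun([1],\D(\PP))\to\D^{\mathrm{gr}}(S)$ by the pushout
\[
\Theta(F\to F')=\Gamma_{[a,c)}F\ \amalg_{\Gamma_{[b,c)}F}\ \Gamma_{[b,c)}F' .
\]
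This functor is $\Z$-linear and preserves colimits, and
\[
\Theta(\id_F)=\Gamma_{[a,c)}F,\qquad
\Theta(F\to0)=\Gamma_{[a,b)}F,\qquad
\Theta(0\to F)=\Gamma_{[b,c)}F .
\]
Since $2r\le N+1$, its values live in internal degrees $[a,a+N]$. By (c) we may regard $\Theta$ as a functor to $\D(\PP)$. Let $\Phi'$ be the composite
\[
\Fun(P\times[1],\D(\Z))\xrightarrow{\ \Fun([1],\Phi)\ }\Fun([1],\D(\PP))\xrightarrow{\ \Theta\ }\D(\PP).
\]
We must test $\Phi'$ on the objects $(\delta_p\to0)$ and $(0\to\delta_p)$.

\emph{The width.} The images of these objects are finite iterated extensions of objects $\Z\langle d\rangle[-i]$, with $a\le d<c$ and $u\le i\le u+w$. By (c), $\Z\langle d\rangle$ corresponds to a vector bundle shifted by $a+N-d$. So the width is at most $w+2r-1=3w+5$.

\emph{The defect of the first factor.} At a pair of test objects, the defect of $\Fun([1],\Phi)$ is $C$, $C[-1]$ or $0$, where $C$ is a defect of $\Phi$ at some $(\delta_p,\delta_q)$. So it lies in $\K^{\ge2}$.

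\emph{The defect of $\Theta$.} Let $F,F'$ belong to the family $(\Phi\delta_p)$. In the category of arrows we have
\[
\RHom\big(\id_F,\,G_0\to G_1\big)=\RHom(F,G_0),\qquad
\RHom\big(0\to F,\,G_0\to G_1\big)=\RHom(F,G_1).
\]
All values of $\Theta$ live in internal degrees $<c$. So by (a), when we map into them, we may replace $\Gamma_{[a,c)}F$ by $\Gamma_{\ge a}F$, and $\Gamma_{[b,c)}F$ by $\Gamma_{\ge b}F$. For the pair $(\id_F,\,F'\to0)$, fact (b) then identifies the map induced by $\Theta$ with the projection
\[
\RHom(\Gamma_{\ge a}F,\Gamma_{\ge a}F')\longrightarrow\RHom(\Gamma_{\ge a}F,\Gamma_{[a,b)}F').
\]
The pair $(0\to F,\,0\to F')$ is the same, with $(b,c)$ in place of $(a,b)$. For the two mixed pairs the source of the map is zero. The four defects are therefore
\[
\begin{array}{c|cc}
 & F'\to0 & 0\to F'\\ \hline
\id_F & \RHom(\Gamma_{\ge a}F,\Gamma_{\ge b}F')[1] & \RHom(\Gamma_{\ge a}F,\Gamma_{[b,c)}F')\\[2pt]
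0\to F & 0 & \RHom(\Gamma_{\ge b}F,\Gamma_{\ge c}F')[1]
\end{array}
\]
By Lemma \refbf{lem:gap}, each $\RHom$ in the table lies in $\K^{\ge r-w}=\K^{\ge3}$. So every entry lies in $\K^{\ge2}$.

Finally, $(F\to0)$ is the cofiber of $(0\to F)\to\id_F$. A defect with first argument $(F\to0)$ is thus the fiber of a map between two entries of the table, and again lies in $\K^{\ge2}$.
\end{proof}

\begin{corollary}\label{cor:cube}
If $n\ge1$ and $N\ge5\cdot3^{n-1}$, then the cube $[1]^n$ admits a tight functor.
\end{corollary}
\begin{proof}
For the one-point poset, $\Z\mapsto\cO_\PP$ is tight of width $w_0=0$. The recursion $w_{m+1}=3w_m+5$ gives $2w_m+5=5\cdot3^m$. So Proposition \refbf{prop:double} applies for $m=0,\dots,n-1$.
\end{proof}

\subsection{\textsc{The universality theorem.}}\label{sub:main}
\begin{proposition}\label{prop:wide}
Suppose that a finite poset $P$ admits a tight functor. Then, for every $k$, the category $\Rep_k(P)$ is $k$-linearly equivalent to a wide subcategory of the heart of a compactly generated $t$-structure on $\D(\PP^N_k)$.
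\end{proposition}
\begin{proof}
Extend scalars to obtain $\Phi_k\colon\Fun(P,\D(k))\to\D(\PP^N_k)$. Let $C_{pq}\in\K^{\ge2}$ be the defect of $\Phi$ at $(\delta_p,\delta_q)$. Both $\delta_p$ and $\Phi\delta_p$ are compact. So for $k$-modules $U,V$, the defect of $\Phi_k$ at $(\delta_p\otimes U,\delta_q\otimes V)$ is
\[
\RHom_k(U,\ C_{pq}\otimes^{\mathrm L}_\Z V),
\]
which has cohomology only in degrees $\ge2$. Every representation of $P$ is a finite iterated extension of representations of the form $\delta_p\otimes U$. Hence, for all $M,M'\in\Rep_k(P)$,
\begin{equation}\label{eq:ext}
\Ext^i(M,M')\xrightarrow{\ \sim\ }\Hom(\Phi_kM,\Phi_kM'[i])\qquad\text{for all }i\le1 .
\end{equation}

Consider the $t$-structure generated by the compact objects $\Phi_k(\delta_p\otimes k)$. Each $\Phi_kM$ is obtained from them by colimits and extensions, so it is connective. By \eqref{eq:ext} for $i<0$, it lies in the heart. Thus $\Phi_k$ restricts to an exact, coproduct-preserving functor from $\Rep_k(P)$ to the heart. This functor is fully faithful by \eqref{eq:ext} for $i=0$. Its image is closed under extensions by \eqref{eq:ext} for $i=1$.
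\end{proof}

\begin{theorem}\label{thm:main}
Let $N\ge N_0$, with $N_0$ as in Notation \refbf{not:n0}. Let $k$ be a commutative ring and $R$ a countable ring. Then $\Mod(R\otimes_\Z k)$, and each of its Gabriel quotients, is $k$-linearly equivalent to the heart of an accessible $t$-structure on $\D(\PP^N_k)$.
\end{theorem}
\begin{proof}
Let $\G$ be a Gabriel quotient of $\Mod(R\otimes k)$. Let $\HH$ be the heart that Corollary \refbf{cor:cube} and Proposition \refbf{prop:wide} provide for the cube $[1]^{n_0}$. By Propositions \refbf{prop:ring} and \refbf{prop:cube},
\[
\G\preccurlyeq\Mod(R\otimes k)\preccurlyeq\Mod(A\otimes k)\preccurlyeq\Rep_k([1]^{n_0})\preccurlyeq\HH .
\]
Now apply Lemma \refbf{lem:trans} and Proposition \refbf{prop:heart}.
\end{proof}

\begin{corollary}\label{cor:all}
For $N\ge N_0$, each of the following is the heart of a $t$-structure on $\D(\PP^N_\Z)$:
\begin{itemize}
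\item[(i)] any Grothendieck category with a countable family of generators between which all $\Hom$ groups are countable;
\item[(ii)] the heart of any compactly generated $t$-structure on a compactly generated stable $\infty$-category that has countably many compact objects up to equivalence, with countable $\Hom$ groups between them.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), combine Theorem \refbf{thm:main}, Remark \refbf{rem:several}, and the Gabriel--Popescu theorem for a family of generators \cite{Mit}.

In (ii), the heart is a Grothendieck category generated by the objects $\pi_0X$ with $X$ compact and connective \cite[Thm.~\textbf{8.31}]{SS}. For two such objects, $\Hom(\pi_0X,\pi_0Y)=\Hom(X,\tau_{<1}Y)$. Now $\tau_{<1}Y$ is the colimit of a sequence that starts at $Y$, and in which each step cones off all maps from positive shifts of the compact generators of the $t$-structure. By induction, each term receives only countably many maps from each compact object. The same then holds for the colimit, so (i) applies.
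\end{proof}

\begin{remark}
The $t$-structures we construct live on the unbounded derived category. We do not claim that they are nondegenerate or compactly generated, or that they restrict to bounded complexes of coherent sheaves. The integer $N_0$ can be computed from the proofs, but it is enormous. We do not know the least $N$ for which the theorem holds, nor whether $R$ can be allowed to be uncountable.
\end{remark}

\subsection{\textsc{The arithmetic obstruction.}}
Theorem \refbf{thm:main} produces $\CC$-linear categories whose structure constants are algebraic. The next lemma explains why transcendental moduli cannot appear.

\begin{lemma}\label{lem:der}
Let $X$ be a complex variety. Suppose that $\QCoh(X)$ is $\CC$-linearly equivalent to the heart of a $t$-structure on $\D(\PP^N_\CC)$, for some $N$. Then every derivation $\partial\colon\CC\to\CC$ extends to a derivation of the sheaf of rings $\cO_X$.
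\end{lemma}
\begin{proof}
Let $(\U,\V)$ be the $t$-structure on $\C=\D(\PP^N_\CC)$. Put $\Lambda=\CC[\varepsilon]/(\varepsilon^2)$, and let $\C_\Lambda=\D(\PP^N_\Lambda)$ be the category of $\Lambda$-modules in $\C$. Let $\U_\Lambda$ and $\V_\Lambda$ consist of the modules whose underlying objects lie in $\U$ and $\V$.

The reflection $\tau_{<0}$ is compatible with tensoring by finite-dimensional vector spaces. It therefore lifts to a reflection of $\C_\Lambda$ onto $\V_\Lambda$ that commutes with the forgetful functor. So $(\U_\Lambda,\V_\Lambda)$ is a $t$-structure. Its heart is the category of $\Lambda$-modules in $\QCoh(X)$, that is, $\QCoh(X_\Lambda)$.

Let $i\colon\PP^N_\CC\to\PP^N_\Lambda$ be the closed immersion. We have $i_*\U\subseteq\U_\Lambda$. For $U\in\U$, the free module $\Lambda\otimes U$ is an extension of $i_*U$ by $i_*U$. It follows that $\V_\Lambda$ is exactly the right orthogonal of $i_*\U$.

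The formula $\sigma(a+b\varepsilon)=a+(b+\partial a)\varepsilon$ defines a ring automorphism of $\Lambda$. Since $\PP^N$ is defined over $\Z$, it induces an automorphism $g$ of the scheme $\PP^N_\Lambda$, and $g\circ i=i$. So $g_*i_*\simeq i_*$, and by the previous paragraph $g_*$ preserves the $t$-structure. We obtain an autoequivalence $\Psi$ of $\QCoh(X_\Lambda)$ whose restriction to $\QCoh(X)$ is isomorphic to the identity. After replacing $\Psi$ by its inverse if necessary, it is $\sigma$-semilinear.

Let $W\subseteq X$ be an affine open set. If $F\in\QCoh(X_\Lambda)$ vanishes on $W$, then so do $\varepsilon F$ and $F/\varepsilon F$, and these lie in $\QCoh(X)$. Hence $\Psi$ and $\Psi^{-1}$ preserve the subcategory of sheaves vanishing on $W$. So $\Psi$ induces an autoequivalence of the quotient, which is $\Mod(\cO(W)\otimes_\CC\Lambda)$, and hence an automorphism $\psi_W$ of its center $\cO(W)\otimes_\CC\Lambda$.

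This automorphism is the identity modulo $\varepsilon$, and restricts to $\sigma$ on $\Lambda$. Therefore $\psi_W(f)=f+\varepsilon D_W(f)$ for $f\in\cO(W)$, where $D_W$ is a derivation extending $\partial$. The construction is compatible with restriction to smaller affine open sets, so the $D_W$ glue.
\end{proof}

\begin{theorem}\label{thm:belyi}
Let $N\ge N_0$, and let $X$ be a smooth complex projective variety. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is defined over $\Qbar$;
\item $\QCoh(X)$ is $\CC$-linearly equivalent to the heart of a $t$-structure on $\D(\PP^N_\CC)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $X_0$ be a projective model of $X$ over a number field, with homogeneous coordinate ring $R_0$. Graded $R_0\otimes_\Z\CC$-modules are the additive functors from a countable preadditive category to $\Mod\CC$. Sheafification is a quotient functor from them to $\QCoh(X_0\times_{\mathbb Q}\CC)$. Restriction to the connected component $X$ is another quotient functor. Apply Remark \refbf{rem:several} and Theorem \refbf{thm:main}.

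$(2)\Rightarrow(1)$. Write $X$ as the pullback of a smooth projective family $\mathcal X\to B$ along a dominant map $\Spec\CC\to B$, where $B$ is a smooth connected affine variety over $\Qbar$. We may assume that the tangent bundle of $B$ has a basis $v_1,\dots,v_m$. Let $K\subseteq\CC$ be the function field of $B$.

Each $v_j$ is a derivation of $K$, and extends to a derivation $\partial_j$ of $\CC$ because the characteristic is zero. The obstruction to extending $v_j$ to the structure sheaf of $\mathcal X_K$ is its Kodaira--Spencer class in $H^1(\mathcal X_K,T_{\mathcal X_K/K})$. The image of this class in
\[
H^1(X,T_X)=H^1(\mathcal X_K,T_{\mathcal X_K/K})\otimes_K\CC
\]
is the obstruction to extending $\partial_j$ to $\cO_X$. It vanishes by Lemma \refbf{lem:der}. So, after shrinking $B$, every $v_j$ lifts to a vector field on $\mathcal X$.

The family is proper, so the holomorphic flows of these lifts identify nearby fibers over $B(\CC)$. Since $B(\CC)$ is connected, all the fibers are biholomorphic, and hence isomorphic by GAGA. In particular $X$, which is one of these fibers, is isomorphic to the fiber over a $\Qbar$-point of $B$.
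\end{proof}

\section{Selected exercises.}
\epigraph{To see a World in a Grain of Sand [\dots]}{W. Blake, \emph{Auguries of Innocence}}

The following complements can be obtained from the constructions above. We leave them to the reader.

\begin{exercise}[The first doubling]
Let $k$ be a field, let $S=k[x_0,\dots,x_5]$, and let $a\gg0$. Consider the graded modules $X=S_{[a,a+2]}$ and $Y=S_{[a+3,a+5]}$. Show that they have only scalar endomorphisms, no self-extensions and no nonzero maps between them, and that $\Ext^1(X,Y)=k$ and $\Ext^1(Y,X)=0$. Deduce that the representations of a single arrow form a heart on $\PP^5_k$.
\end{exercise}
\noindent{\it Hint:} This is Proposition \refbf{prop:double} for $w=0$. The nonsplit extension is $S_{[a,a+5]}$.

\begin{exercise}[Cubes of spectra]
Prove that every category in Corollary \refbf{cor:all} is also the heart of a $t$-structure on the $\infty$-category of $n_0$-cubes of spectra.
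\end{exercise}
\noindent{\it Hint:} Apply Proposition \refbf{prop:heart} to the pointwise Postnikov $t$-structure.

\begin{exercise}[A universal variety of smaller dimension]
Let $Y$ be the blow-up of $\PP^2_\Z$ along a section. Show that Theorem \refbf{thm:main} remains true with $Y^{n_0}$ in place of $\PP^N$.
\end{exercise}
\noindent{\it Hint:} Let $E$ be the exceptional divisor. Then $\cO$ and $\cO(E)$ generate a copy of $\Fun([1],\D(\Z))$ in $\D(Y)$. Use the K\"unneth formula.

\begin{exercise}[A four-dimensional algebra]
For $\lambda\in\CC^\times$, let
\[
R_\lambda=\CC\langle x,y\rangle/(x^2,\ y^2,\ xy-\lambda yx).
\]
Show that, for $N\ge N_0$, the category $\Mod R_\lambda$ is $\CC$-linearly equivalent to a heart on $\PP^N_\CC$ if and only if $\lambda$ is algebraic.
\end{exercise}
\noindent{\it Hint:} The autoequivalence in the proof of Lemma \refbf{lem:der} preserves the free module of rank one, so $\partial$ extends to a derivation of $R_\lambda$. Apply this derivation to the three relations.

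\end{document}
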